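\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
Optimal Labelling of the Ginibre Ensemble of Random Matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

The second difference of the eigenvalues of an $N\times N$ complex Ginibre matrix, or discrete Hessian with respect to the labelling index, is minimized in the maximum norm over all labellings. With probability tending to one, the minimum equals an explicit obstruction formed by three eigenvalues at the spectral edge. It grows as $\frac12\sqrt{\log N}$, and its limit law is derived. For cyclic labellings this is the Gumbel law. The eigenvalues inside the circle of radius $\sqrt N$ are shown to admit a labelling with bounded Hessian, although their spacings cannot be made bounded. The whole spectrum admits a labelling with bounded third differences. A comparison with the Gaussian and Poisson ensembles is made.

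\section{Introduction}

Random matrix theory models a quantum Hamiltonian by a matrix with random entries. In the Gaussian ensembles GOE, GUE and GSE the matrix is Hermitian, and its real levels are labelled in increasing order \cite{Mehta}. In the Ginibre ensembles the levels are complex \cite{Ginibre}, and no order is given in advance.

Duras proposed to regard the first and second differences of complex levels as a discrete Jacobian and Hessian on the space of labels \cite{Duras02}. The second difference was studied in \cite{Duras00} under the symmetric joint density. This corresponds to a uniformly random labelling, for which the difference is as large as the spectrum itself. We ask how small the Hessian becomes when the labelling is chosen in the best way.

The known sharp results concern single eigenvalues and nearest neighbours. They include the spectral radius \cite{Rider}, the smallest gaps \cite{SJ}, and the size and fluctuations of the largest bulk gap \cite{LO,Moreillon}. For independent points, the optimal first difference is the threshold for Hamilton cycles in a random geometric graph, which is determined by a local obstruction \cite{BBKMW}. Tours with bounded acceleration have been studied with the travel time as the cost, the vehicle being free to move between its targets \cite{SBF,CRRS}. In our problem every step has to land on a new eigenvalue. We know of no earlier determination of the optimal second or higher difference, even in order of magnitude.

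Two devices are borrowed. The tour of cells along a spanning tree is used as in \cite{BBKMW}. The sorting of defects into sparse levels is a variant of the method of G\'acs \cite{Gacs,DRS}.

\section{The Ginibre ensembles}

We consider the complex ensemble, $\beta=2$. Its set $X$ of eigenvalues has the joint density
\begin{equation}
P(z_1,\dots,z_N)=\prod_{j=1}^N\frac1{\pi j!}\,\prod_{i<j}|z_i-z_j|^2\,
\exp\Big(-\sum_{j=1}^N|z_j|^2\Big).
\end{equation}
In the electrostatic analogy, this is a gas of unit charges filling a disc with density $1/\pi$. We write
\[
R=\sqrt N,\qquad \ell=\log N,\qquad h(z)=|z|-R,
\]
and call $h(z)$ the height of $z$. Let $X_{\rm in}=\{z\in X:h(z)\le0\}$. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$.

A labelling of a finite set $Y\subset\mathbb C$ is an enumeration $Z_1,\dots,Z_n$ of it. With $\Delta Z_i=Z_{i+1}-Z_i$, define
\begin{equation}
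M_k(Y)=\min_{\text{labellings}}\ \max_{1\le i\le n-k}|\Delta^kZ_i| .
\end{equation}
Let $M_k^\circ(Y)$ be the same quantity for cyclic labellings, where $i$ runs over all residues modulo $n$. Then $M_k\le M_k^\circ$ and $M^\circ_{k+1}\le2M_k^\circ$.

For $b\in X$ put
\begin{equation}
d(b)=\min\{|a-2b+a'|:\ a,a'\in X\setminus\{b\},\ a\ne a'\},
\end{equation}
and let $d_1\ge d_2\ge\dots$ be these values in decreasing order. Every eigenvalue has two neighbours in a cyclic labelling, and all but two do in an ordinary one. Hence
\begin{equation}\label{trivial}
M_2^\circ(X)\ge d_1,\qquad M_2(X)\ge d_3 .
\end{equation}

\begin{theorem}\label{T1}
W.h.p.\ $M_2^\circ(X)=d_1$ and $M_2(X)=d_3$. For $x\in\mathbb R$ let
\begin{equation}
\tau(x)=\frac{\sqrt\ell}2+\frac{\frac34\log\ell+\log(\sqrt2\,\pi)+x}{\sqrt\ell}.
\end{equation}
Then
\begin{align}
\PP\big(M_2^\circ(X)\le\tau(x)\big)&\to\exp(-e^{-x}),\\
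\PP\big(M_2(X)\le\tau(x)\big)&\to\big(1+e^{-x}+\tfrac12e^{-2x}\big)\exp(-e^{-x}).
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. Let either $Y=X_{\rm in}$ and $k\ge2$, or $Y=X$ and $k\ge3$. For fixed $k$ and $\varepsilon>0$, w.h.p.
\begin{equation}
1-\varepsilon\le M_k(Y)\le M_k^\circ(Y)\le2^kC .
\end{equation}
\end{theorem}

Together with Proposition \ref{P1} below, these theorems determine the order of every optimal difference:
\begin{center}
\begin{tabular}{c|ccc}
 & $k=1$ (Jacobian) & $k=2$ (Hessian) & $k\ge3$\\ \hline
$X$ & $\sim\frac12\sqrt{\log N}$ & $\sim\frac12\sqrt{\log N}$ & $\asymp1$\\
$X_{\rm in}$ & $\asymp(\log N)^{1/4}$ & $\asymp1$ & $\asymp1$
\end{tabular}
\end{center}

\subsection{Correlation functions}

The process $X$ is determinantal, with kernel and one-point density
\[
\mathcal K(z,w)=\frac{e^{-(|z|^2+|w|^2)/2}}\pi\sum_{j<N}\frac{(z\bar w)^j}{j!},
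\qquad \rho(z)=\frac1\pi\PP(\Gamma_N>|z|^2).
\]
Here $\Gamma_j$ is a sum of $j$ independent standard exponential variables. We use four standard facts.
\begin{itemize}
\item[(D1)] By Fischer's inequality, the correlation functions satisfy $\rho_{m+n}(\mathbf b,\mathbf z)\le\rho_m(\mathbf b)\prod_i\rho(z_i)$. In particular, a region with mean count $\lambda$ has at least $n$ points with probability at most $\lambda^n/n!$.
\item[(D2)] The count in a region is a sum of independent Bernoulli variables, whose means are the eigenvalues of the restricted kernel \cite[Theorem 4.5.3]{HKPV}.
\item[(D3)] The reduced Palm measure $\PP_{\mathbf b}$ at $\mathbf b=(b_1,\dots,b_m)$ is determinantal with a Hermitian kernel. Its correlation functions are $\rho_{m+n}(\mathbf b,\mathbf z)/\rho_m(\mathbf b)$ \cite{ST}.
\item[(D4)] Such processes are negatively associated \cite[Theorem 3.7]{Lyons}. For nonnegative functions of the configurations in disjoint regions, all increasing or all decreasing, the mean of the product is at most the product of the means.
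\end{itemize}

Let $G$ be a standard normal variable and $h=h(z)$. Chernoff's bound and Cram\'er's moderate deviation theorem for $\Gamma_N$ give
\begin{align}
|\rho(z)-\pi^{-1}\mathbf 1_{h\le0}|&\le e^{-h^2},\label{chernoff}\\
\rho(z)&=(1+o(1))\,\pi^{-1}\PP(G>2h)\quad\text{uniformly for }0\le h\le\ell .\label{cramer}
\end{align}
We call the region $\sqrt\ell/20\le h\le\sqrt\ell$ the \emph{band}. There
\begin{equation}\label{band}
\rho(z)=(1+o(1))\frac{e^{-2h^2}}{(2\pi)^{3/2}h}\le N^{-1/200}.
\end{equation}

For $z,w$ in the band, $|zw|^j/j!$ increases with $j<N$. Summation by parts bounds the modulus of the sum in $\mathcal K$ by $2|zw|^{N-1}/((N-1)!\,|1-\omega|)$, where $\omega=z\bar w/|zw|$. Stirling's formula then gives
\[
|\mathcal K(z,w)|\le C\frac{\sqrt\ell}{|z-w|}\sqrt{\rho(z)\rho(w)}\qquad\text{if }|z-w|\ge\ell .
\]
Consequently, for fixed $n$ and uniformly over points of the band at mutual distances at least $\ell$,
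\begin{equation}\label{factor}
\rho_n(z_1,\dots,z_n)=(1+o(1))\prod_i\rho(z_i).
\end{equation}

Finally, set
\[
h_N=\tfrac12\sqrt{\ell-2\log\ell-\log2\pi},\qquad
\xi(z)=2\sqrt\ell\,(h(z)-h_N),\qquad h^*=h_N+\frac{\log\ell}{20\sqrt\ell}.
\]
By Eq.~(\ref{band}), the intensity of the values $\xi(z)$, $z\in X$, tends to $e^{-\xi}d\xi$ locally uniformly. It is at most $Ce^{-\xi}d\xi$ for heights between $\sqrt\ell/5$ and $h_N$. By Eqs.~(\ref{chernoff}) and (\ref{cramer}), w.h.p.\ no height exceeds $h^*$. Note that $h^*\le\sqrt\ell/2$.

\subsection{Cells and the discrete Jacobian}\label{cells}

Let $S\le\ell$ be larger than a suitable absolute constant, and let $D=\{|z|\le R-3S\}$. The \emph{cells} are those squares of a grid of side $S$ which meet $D$. They lie in $\{|z|\le R-S\}$. An eigenvalue is \emph{owned} by the cell containing it. If there is no such cell, it is owned by the cell containing the nearest point of $D$. A cell is \emph{deficient} if it contains fewer than $S^2/20$ eigenvalues.

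\begin{lemma}\label{Lcell}
A given cell is deficient with probability at most $e^{-cS^4}$.
\end{lemma}

\begin{proof}
On the disc inscribed in the cell, the infinite Ginibre kernel has eigenvalues $\PP(\Gamma_j\le S^2/4)$, $j\ge1$. These exceed $1-e^{-cS^2}$ for $j\le S^2/8$. This kernel differs from $\mathcal K$ by a positive operator, whose trace on the disc is at most $S^2e^{-S^2}$ by Eq.~(\ref{chernoff}). So $\lfloor S^2/8\rfloor$ of the Bernoulli variables in (D2) each fail with probability at most $e^{-c'S^2}$. In a deficient cell at least $S^2/20$ of them fail. This has probability at most $2^{S^2}e^{-c'S^4/20}$.
\end{proof}

Two cells are adjacent if their centres are within $4S$. A connected family of cells has a \emph{tour}, obtained by going around a spanning tree. It is a closed walk which visits each cell of the family at least once and at most $O(1)$ times.

If no cell of the family is deficient, we can choose a different eigenvalue inside the cell at each visit. Any further eigenvalues owned by a cell can be inserted at one of its visits. If the inserted eigenvalues have heights at most $\eta$, where $0\le\eta\le\sqrt\ell$, then
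\begin{equation}\label{step}
\text{every step of the resulting sequence has length at most }\eta+O(S).
\end{equation}
Indeed, the projections of two consecutive terms onto $D$ are within $O(S)$ of each other, and both terms lie radially outward from their projections by at most $\eta+3S$.

\begin{proposition}\label{P1}
Both $M_1(X)/\sqrt\ell$ and $M_1^\circ(X)/\sqrt\ell$ tend to $1/2$ in probability. W.h.p.\ $c\ell^{1/4}\le M_1(X_{\rm in})\le M^\circ_1(X_{\rm in})\le C\ell^{1/4}$.
\end{proposition}

\begin{proof}
Take $S$ to be a large multiple of $\ell^{1/4}$. W.h.p.\ no cell is deficient, and Eq.~(\ref{step}) with $\eta=h^*$ or $\eta=0$ gives the upper bounds.

The largest value of $\xi$ on $X$ is tight \cite{Rider}. Fix $A$ and $\varepsilon$. By (D1), w.h.p.\ no eigenvalue with $\xi\ge-A$ has another eigenvalue of height at least $\varepsilon\sqrt\ell$ within distance $\ell$. So w.h.p.\ the highest eigenvalue is at distance at least $(\frac12-2\varepsilon)\sqrt\ell$ from all others.

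For $X_{\rm in}$, the largest nearest-neighbour distance in the bulk is $(1+o(1))(4\ell)^{1/4}$ in probability \cite{LO}.
\end{proof}

\subsection{Triples of eigenvalues at the edge}

An \emph{outlier} is an eigenvalue $b$ with $\sqrt\ell/5\le h(b)\le h^*$. It is \emph{high} if $h(b)\ge0.45\sqrt\ell$. Put
\[
v(b)=\ell^{3/8}e^{h(b)^2},\qquad\text{so that}\qquad N^{1/25}\le v(b)\le\sqrt R .
\]
A pair $\{a,a'\}$ of other points is \emph{regular} for $b$ if both lie within $v(b)$ of $b$ and have heights in $[\sqrt\ell/20,\,3\sqrt\ell/10]$. Let $d^*(b)$ be the minimum of $|a-2b+a'|$ over regular pairs of eigenvalues, with $\min\emptyset=\infty$.

Fix $x$; constants may now depend on it. A regular pair is \emph{good} if $|a-2b+a'|\le\tau(x)$. Define
\[
\mu(b)=\frac12\iint_{\rm good}\rho(a)\rho(a')\,da\,da' .
\]

\begin{lemma}\label{Lmu}
(i) Uniformly for bounded $\xi=\xi(b)$, we have $\mu(b)\to e^{x-\xi}$. The same integral over non-regular pairs with heights at most $\sqrt\ell$ and $|a-2b+a'|\le\tau(x)$ tends to zero.

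(ii) If $0.45\sqrt\ell\le h(b)\le h_N$, then $\mu(b)\ge ce^{|\xi|/6}$. If $\sqrt\ell/5\le h(b)\le0.45\sqrt\ell$, then $\mu(b)\ge N^c$.
\end{lemma}

\begin{proof}
Write $h=h(b)$, $v=v(b)$, $r=\tau(x)/2$ and $y=h-r$. Parametrize a pair as $m\pm(p+iq)m/|m|$. Then $\frac12da\,da'=2\,dm\,dp\,dq$, and the condition on the second difference is $|m-b|\le r$. Put $\sigma=h(m)-y\ge0$. If both heights are at most $\sqrt\ell$, they equal
\[
u\pm p+O(\ell/R),\qquad u=y+\sigma+\frac{q^2}{2R}.
\]

Suppose first that $\sqrt\ell/3\le h\le h^*$, so that $0.08\sqrt\ell\le y\le0.26\sqrt\ell$. Consider the region
\[
\sigma\le\ell^{-1/4},\qquad|p|\le\log\ell,\qquad|q|\le v/2 .
\]
All its pairs are regular, and $q^2/R=o(1)$ on it. By Eq.~(\ref{band}),
\[
\rho(a)\rho(a')=\frac{1+o(1)}{(2\pi)^3y^2}\exp\big(-4y^2-8y\sigma-4p^2-4yq^2/R\big).
\]
The section of the disc $|m-b|\le r$ at a given $\sigma\le\ell^{-1/4}$ has length $(2+o(1))\sqrt{2r\sigma}$. Integration over $p$, $q$ and $\sigma$ shows that the region contributes
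\begin{equation}\label{main}
(1+o(1))\,\frac{\sqrt{Rr}\;e^{-4y^2}}{256\,\pi^{3/2}y^4}\;
\PP\Big(|G|\le v\sqrt{2y/R}\Big).
\end{equation}
Here $v\sqrt{y/R}\asymp\ell^{1/8}e^{h^2-h_N^2}$.

For bounded $\xi$ the last probability tends to one. Also $r\sim y\sim\sqrt\ell/4$, and
\[
4y^2=\tfrac14\ell-\tfrac74\log\ell-\log(2\pi^{3/2})+\xi-x+o(1).
\]
Thus the expression (\ref{main}) tends to $e^{x-\xi}$. Outside the region we use $\rho(a)\rho(a')\le Ce^{-4u^2-2p^2}$, which follows from Eq.~(\ref{cramer}), and $4u^2\ge4y^2+8y\sigma+4yq^2/R$. The contribution is at most $\ell^C(e^{-(\log\ell)^2}+e^{-c\ell^{1/4}})$. This proves (i).

Next let $\delta=h_N-h\ge0$ with $h\ge\sqrt\ell/3$, so that $\delta\le\sqrt\ell/6$. Put $y_0=h_N-r$. Eq.~(\ref{main}) gives
\[
\mu(b)\ge c\,e^{4(y_0^2-y^2)+h^2-h_N^2}=c\,e^{\delta(8y_0-2h_N-3\delta)}\ge c\,e^{\delta\sqrt\ell/3}=c\,e^{|\xi|/6}.
\]
This proves (ii) for $h\ge\sqrt\ell/3$.

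For $\sqrt\ell/5\le h\le\sqrt\ell/3$, take $|p|\le1$, $|q|\le v/2$, and $m$ within distance $1$ of the point of height $0.09\sqrt\ell$ on the ray through $b$. These pairs are good. They contribute at least $N^{0.04-4(0.09)^2-o(1)}\ge N^{c}$.
\end{proof}

\begin{lemma}\label{Lmany}
Let $\sqrt\ell/5\le h(b)\le h_N$, and let $N$ be large. The $\PP_b$-probability that there are fewer than $\mu(b)/6$ pairwise disjoint good pairs is at most $e^{-\mu(b)/24}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(b)$, which is at least $c$. If two of $a,b,a'$ are closer than $\ell$, then all three are within $O(\ell)$. Such pairs contribute $o(1)$ to $\mu$ by Eq.~(\ref{band}). Therefore, by Eq.~(\ref{factor}), the $\PP_b$-mean number of good pairs is $(1+o(1))\mu$.

Let $s(z)=R\arg(z/b)$. A good pair has $|s(a)+s(a')|=O(\sqrt\ell)$. Divide the band into the sets
\[
V_j=\{z:\ j\ell\le|s(z)|+\zeta<(j+1)\ell\}.
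\]
For $\zeta$ uniform in $[0,\ell]$, a given good pair is split with probability $O(\ell^{-1/2})$. So we can fix $\zeta$ such that the numbers $U_j$ of good pairs inside $V_j$ satisfy $\sum_j\EE_bU_j\ge\mu/2$.

Two different pairs involve at least three points, and $\int_{V_j}\rho=o(1)$ uniformly. Hence (D1) gives $\sum_j\EE_bU_j(U_j-1)=o(\mu)$, and so $\sum_j\PP_b(U_j\ge1)\ge\mu/3$. The events $\{U_j\ge1\}$ are increasing and depend on disjoint regions. By (D4), Chernoff's lower-tail bound applies to the sum of their indicators, and it gives the claim.
\end{proof}

\begin{lemma}\label{Lpoisson}
(i) W.h.p.\ every outlier which is not high has at least $\ell^2$ disjoint good pairs.

(ii) The number of outliers with $d^*(b)>\tau(x)$ converges in law to a Poisson variable of mean $e^{-x}$.

(iii) W.h.p.\ each of these outliers satisfies $d^*(b)=d(b)<\infty$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas \ref{Lmu} and \ref{Lmany} by a union bound. By the same lemmas, the mean number of high outliers with $\xi<-A$ and no good pair is at most $C\int_A^\infty e^{u}\exp(-ce^{u/6})\,du$. The mean number of outliers with $\xi>A$ is $O(e^{-A})$. Both bounds vanish as $A\to\infty$.

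It therefore suffices to study the number $W_A$ of eigenvalues with $|\xi|\le A$ and no good pair. Its $m$th factorial moment is
\[
\int_{|\xi(b_i)|\le A}\rho_m(\mathbf b)\,\PP_{\mathbf b}(U=0)\,d\mathbf b ,
\]
where $U$ is the total number of good pairs of $b_1,\dots,b_m$. By (D1), tuples with some $|b_i-b_j|\le N^{0.3}$ contribute $o(1)$.

For the remaining tuples we compute the $n$th factorial moment of $U$. Pairs with two of $a,b_i,a'$ closer than $\ell$ are negligible, as above. Among the other pairs, link two if they contain points closer than $\ell$, possibly a common point.

Once one pair $\{a,a'\}$ of a linked cluster is given, all other points of the cluster lie within $O(\ell)$ of $a$ or $a'$. By (D1), each such further point contributes a factor $O(\ell^2N^{-1/200})$. So configurations with a link are negligible. For those without a link, Eq.~(\ref{factor}) applies. The factorial moment is thus $(\sum_i\mu(b_i))^n+o(1)$, uniformly in $\mathbf b$.

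It follows that $\PP_{\mathbf b}(U=0)=\exp(-\sum_ie^{x-\xi(b_i)})+o(1)$. Using Eq.~(\ref{factor}) again, the $m$th factorial moment of $W_A$ tends to
\[
\Big(\int_{-A}^Ae^{-\xi}\exp(-e^{x-\xi})\,d\xi\Big)^m .
\]
The integral tends to $e^{-x}$ as $A\to\infty$. This proves (ii).

For (iii), take $A$ and $x'$ large. Outside an event of small probability, every outlier in question has $|\xi|\le A$ and, by (ii) at $x'$, also $d^*(b)\le\tau(x')$. By Lemma \ref{Lmu}(i) and (D1), w.h.p.\ no eigenvalue with $|\xi|\le A$ has a non-regular pair with $|a-2b+a'|\le\tau(x')$.
\end{proof}

\subsection{The optimal discrete Hessian}

We now prove Theorem \ref{T1}. Let $d_1^*\ge d_2^*\ge\dots$ be the values of $d^*$ on the outliers. We show that on the event $d_3^*>\tau(x)$, w.h.p.
\begin{equation}\label{upper}
M_2^\circ(X)\le d_1^*,\qquad M_2(X)\le d_3^* .
\end{equation}
On the same event, Lemma \ref{Lpoisson}(iii) gives $d_1\ge d_1^*$ and $d_3\ge d_3^*$. So Eqs.~(\ref{trivial}) and (\ref{upper}) are all equalities. The limiting probability of the event tends to one as $x\to-\infty$. Hence the equalities hold w.h.p., and Lemma \ref{Lpoisson}(ii) gives both limit laws.

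\paragraph{Three typical properties.}
Take $S=\sqrt\ell/(\log\ell)^{1/4}$ and $n_0=\lceil4\ell/\log\ell\rceil$. Thus $S=o(\sqrt\ell)$ and $n_0=o(S^2)$. W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] No cell is deficient.
\item[(b)] High outliers are more than $2\sqrt R$ apart.
\item[(c)] For each $e$ with $|e|=R$, at most $n_0$ outliers $b$ satisfy $|b-e|\le v(b)^2$.
\end{itemize}
Property (a) follows from Lemma \ref{Lcell}. For (b), the mean number of offending pairs is at most $N^{0.095}N^{0.25-0.405+o(1)}\to0$.

For (c), fix $e$. By Eq.~(\ref{band}), the mean number of outliers with $|b-e|\le2v(b)^2$ is at most $C\ell^{3/4}\int_{\sqrt\ell/5}^{\sqrt\ell}dh/h=O(\ell^{3/4})$. By (D1), there are $n_0$ of them with probability at most $N^{-1+o(1)}$. A union bound over a unit net of the circle gives (c).

\paragraph{Disjoint triples.}
Process the outliers in order of decreasing height. Give each high outlier its best regular pair. These triples are disjoint by (b).

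Skip any other outlier $b$ which already belongs to a triple. Otherwise give it a good pair that is disjoint from all earlier triples. This is possible for the following reason. The triple of an earlier outlier $b'$ can interfere only if $|b-b'|\le2v(b')$, since $v(b)\le v(b')$. By (c) there are at most $n_0$ such $b'$. They block at most $3n_0$ of the $\ell^2$ disjoint good pairs of $b$.

Every outlier now lies in exactly one triple. The second difference of each triple is at most $d_1^*$.

\paragraph{Excursions.}
We extend each triple $(a',b,a)$ on both sides to a sequence whose ends lie in the cell owning $b$. On the side of $a$, put
\[
s=R\arg(a/b),\qquad T=3+\lceil|s|/S\rceil,\qquad s_j=sj(1-j/T)^2\quad(0\le j\le T).
\]
Since $|s|\le2v(b)$, we have
\begin{gather*}
s_0=s_T=0,\qquad s_1=s+O(S),\qquad s_{T-1}=O(S),\\
|\Delta s_j|\le2\sqrt R,\qquad\Delta^2s_j=O(S),\qquad s_j=o(v(b)^2).
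\end{gather*}
After $b,a$ we place $e_2,\dots,e_T$. Here $e_j$ is an unused eigenvalue inside the cell that contains the point of $\partial D$ with argument $\arg b+s_j/R$. The side of $a'$ is treated in the same way.

One excursion visits a given cell $O(1)$ times. This is clear if $|s|\le S$. Otherwise $s_j=sTf(j/T)$, with $f(u)=u(1-u)^2$ and $|s|T\asymp ST^2$. The critical points of $f$ are nondegenerate. So the preimage of an interval of length $O(T^{-2})$ consists of at most three intervals of length $O(1/T)$.

By (c), all the excursions together take $O(n_0)=o(S^2)$ eigenvalues from any cell. By (a), the choices can therefore be made, and enough eigenvalues remain for a tour.

For points $z_j=(R+\eta_j)e^{i\phi_j/R}$ with $|\eta_j|\le\sqrt\ell$ and $\Delta\phi_j=O(\sqrt R)$, Taylor's formula gives
\[
|\Delta^2z_j|=|\Delta^2\eta_j+i\Delta^2\phi_j|+O(1).
\]
Along $b,a,e_2,\dots,e_T$ the angular term is $O(S)$. Up to $O(S)$, the radial term is $h(b)-2h(a)$ at $a$, it is $h(a)$ at $e_2$, and it is zero afterwards. Since $h(b)/\sqrt\ell\in[0.2,0.5]$ and $h(a)/\sqrt\ell\in[0.05,0.3]$, all these second differences are at most $0.4\sqrt\ell+O(S)$.

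\paragraph{Assembly.}
Take a tour of all cells, and insert in it all the remaining eigenvalues. Their heights are below $\sqrt\ell/5$. Insert each excursion at a visit to the cell where it ends.

By Eq.~(\ref{step}), all steps outside the excursions are at most $\sqrt\ell/5+O(S)$. So are the first and last steps of each excursion. Thus every second difference, other than those of the triples, is at most $0.4\sqrt\ell+O(S)<\tau(x)$. This proves the first bound of Eq.~(\ref{upper}).

For the second bound, omit the triples of the two outliers $b_1,b_2$ with the largest $d^*$. Both are high. Let $Q_i$ be the cell containing the point of height $-\sqrt\ell/4$ on the ray through $b_i$. Use an open tour from $Q_1$ to $Q_2$, namely a closed tour followed by a simple path.

Begin the labelling with $b_1$, one eigenvalue inside the cell owning $b_1$, and two eigenvalues inside $Q_1$. End it symmetrically at $b_2$. The new second differences are at most $\sqrt\ell/4+O(S)$, and those of the remaining triples are at most $d_3^*$. This completes the proof of Theorem \ref{T1}. \qed

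\subsection{Bounded differences}

We now prove Theorem \ref{T2}. For the lower bound, take $n=\lceil\ell^2\rceil$. Consider the sequences of $n$ distinct eigenvalues with all $|\Delta^kZ_i|\le1-\varepsilon$. Each term after the $k$th is confined to a disc of radius $1-\varepsilon$, and $\rho\le1/\pi$. By (D1), the mean number of such sequences is at most $N^k(1-\varepsilon)^{2(n-k)}\to0$.

For the upper bound it suffices to treat $(Y,k)=(X_{\rm in},2)$ and $(Y,k)=(X,3)$. The cell side $S$ is now a large fixed integer, so deficient cells do occur. The tour will avoid them. Eigenvalues near them will be collected by loops which accelerate gradually and jump over the holes.

In this subsection lengths are measured in units of $S$, cells are identified with their centres, and $R'$ is the radius of $D$. The constants $c,C$ do not depend on $S$ until the last step. Put
\[
\kappa=2000,\qquad\nu=3\kappa,\qquad L_0=S^3,\qquad L_{j+1}=L_j^\kappa .
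\]

\paragraph{The hierarchy of defects.}
A cell is \emph{$j$-heavy} if it owns more than $L_j$ eigenvalues, or owns one at distance greater than $L_j$. A cell owns $O(S^2)$ eigenvalues on average. So by (D1) and Eq.~(\ref{chernoff}), it is $j$-heavy with probability at most $e^{-L_j}$.

Let $B_0$ be the set of deficient cells. A cell belongs to $B_{j+1}$ if it is $j$-heavy, or if within distance $L_{j+1}$ of it there are $\nu$ cells of $B_j$ at mutual distances greater than $4L_j$.

\begin{lemma}\label{Lhier}
W.h.p.\ $B_j$ is empty whenever $L_j\ge N^{1/(3\kappa)}$.
\end{lemma}

\begin{proof}
Unwinding the definition, membership of a cell in $B_j$ is certified by a list of events, each stating that some cell is deficient or heavy. By induction these cells lie within $2L_j$ of the given one. Hence they are distinct.

Deficiency is a decreasing event and heaviness is an increasing one. Apply (D4) to the two types separately, and take the geometric mean of the two bounds. The probability of a list is then at most the product of the square roots of the probabilities of its events.

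Let $w_j$ be the supremum, over cells, of the sum of these products over all possible lists. Then
\[
w_0\le e^{-cS^4},\qquad w_{j+1}\le e^{-L_j/2}+(CL_{j+1}^2w_j)^\nu .
\]
For large $S$, induction gives $w_j\le L_j^{-4\kappa}$. A union bound over the cells and over $j$ finishes the proof.
\end{proof}

We work on this event. All scales $L_{j+1}$ with $B_j\ne\emptyset$ are then at most $N^{1/3}=o(R')$.

Call a set \emph{$j$-sparse} if each of its subsets of diameter at most $L_{j+1}$ is covered by $\nu$ discs of radius $4L_j$. If a cell is not in $B_{j+1}$, then the part of $B_j$ within $L_{j+1}$ of it is covered by $\nu$ such discs. Hence $F_j=B_j\setminus B_{j+1}$ is $j$-sparse. For every $j$, a deficient cell lies in $B_j$ or in some $F_i$ with $i<j$.

\begin{lemma}\label{Lavoid}
For $0\le i\le j$, let $O_i$ be $i$-sparse and let $L_i\le r_i\le L_i^{200}$. Let $\gamma_0,\dots,\gamma_n\in\mathbb C$, and write $\bar t=\min(t,n-t)$. Assume that for every $i$
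\begin{equation}\label{pin}
\dist(\gamma_t,O_i)\ge r_i^4/2\qquad\text{whenever }1\le\bar t\le r_i^4/4 .
\end{equation}
Then there are $u_0,\dots,u_n$ with $u_0=u_n=0$, $|\Delta u_t|\le L_0^{-1/3}$ and $|u_t|\le2r_j^3$, such that
\[
\dist(\gamma_t+u_t,O_i)\ge r_i\qquad\text{for all }i\le j\text{ and }0<t<n .
\]
\end{lemma}

\begin{proof}
We construct $u=\sum_iu^{(i)}$ in the order $i=j,\dots,0$. Write $r=r_i$. If $n\le r^4/2$, put $u^{(i)}=0$. Otherwise divide $[0,n]$ into intervals with lengths in $[r^{7/2},2r^{7/2}]$. Let $u^{(i)}$ be linear on each interval and zero at $0$ and $n$. At the other nodes give it independent values, uniform in the disc of radius $r^3$.

For $\bar t>r^4/4$, consider the event that $\gamma_t+\sum_{i'\ge i}u_t^{(i')}$ is within $2r$ of $O_i$. It depends on two random node values, one of which has weight at least $1/2$. By sparseness, its probability is at most $Cr^2/r^6$. It is independent of all but $O(r^{7/2})$ of the other such events. By the Lov\'asz local lemma \cite{EL}, some choice of the node values avoids all of them.

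The later corrections total at most $\sum_{i'<i}r_{i'}^3\le r$, so the distance stays at least $r$. The total slope is at most $\sum_i2r_i^{-1/2}\le L_0^{-1/3}$. In particular $|u_t|\le\bar t$, so Eq.~(\ref{pin}) settles the times with $\bar t\le r^4/4$.
\end{proof}

\paragraph{The tour.}
Call $z\in D$ \emph{clear} if $\dist(z,F_i)\ge L_i^4$ for all $i$. Join two clear points by moving radially to the origin and out again, with unit steps except next to the origin. Apply Lemma \ref{Lavoid} with $O_i=F_i$ and $r_i=L_i$.

The perturbed path stays in $D$, because $|u_t|\le\bar t$ and $u_t=o(R')$. Its steps have length at most $2$, and it meets no deficient cell. Therefore all cells containing clear points lie in one connected family of non-deficient cells. We shall use a tour of this family.

\paragraph{Targets.}
The \emph{level} of a cell is the largest $j$ for which its distance from $B_j$ is less than $2L_j^4$. A cell with no level contains a clear point, and it is not $0$-heavy. The points of $Y$ owned by cells of level $j$ are the \emph{targets} of level $j$.

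Fix $j$ and write $L=L_j$. By maximality, a cell of level $j$ is within $2L^4$ of $F_j$ and is not $j$-heavy. Choose a maximal subset of $F_j$ with mutual distances greater than $8L$, and call its elements \emph{centres}. Assign each target of level $j$ to a nearest centre.

The group of targets at a centre has at most $L^{10}$ members, all within $4L^4$ of it. A set of diameter $L_{j+1}$ contains at most $\nu$ centres. When $k=2$, we replace each target in the following construction by the nearest point of $D$. This moves it by at most $3$.

\paragraph{Loops.}
Let $T=L^{50}$. Define $\theta$ on $[0,2]$ by $\theta(0)=0$ and $\theta'(u)=c_k|\cos(\pi u/2)|^{k-1}$, with $c_k$ chosen so that $\theta(1)=\pi$. Put
\[
g_t=1-e^{i\theta(t/T)},\qquad\bar t=\min(t,2T-t),\qquad0\le t\le2T .
\]
Then $|g_t|\asymp\bar t/T$ and $|g_t|^2=2\operatorname{Re}g_t$.

For a centre $z_0$, let $\omega=-z_0/|z_0|$ if $|z_0|\ge R'/2$, and $\omega=1$ otherwise. For a target $b$ in its group, consider the circular loop
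\[
\gamma_t=b+\lambda\omega g_t,\qquad T^k\le\lambda\le(1+L^{-14})T^k .
\]
The periodic extension of $e^{i\theta}$ has a Lipschitz derivative of order $k-1$. So, reading $t$ modulo $2T$,
\begin{equation}\label{loop}
|\Delta^k\gamma_t|\le C,\qquad\text{while}\qquad|\Delta\gamma_t|\asymp(1+|T-t|)^{k-1}\quad(0\le t<2T).
\end{equation}
The loop is fast at $b$ and slow near $t=T$.

For $i<j$ take $O_i=F_i$ and $r_i=L_i^{200}$. Let $O_j$ be the part of $B_j$ within $L_{j+1}$ of $z_0$, and let $r_j=3L^4$. As $\lambda$ varies, each $\gamma_t$ with $\bar t\ge1$ runs over a segment of length at least $cL^{36}$. By sparseness, the fraction of the values of $\lambda$ which violate Eq.~(\ref{pin}) is at most
\[
C\frac{r_j^8}{L^{36}}+C\sum_{i<j}\frac{r_i^8}{L_{i+1}}\le\frac12 .
\]
We can therefore choose successively, for the targets of the group, values of $\lambda$ which satisfy Eq.~(\ref{pin}) and differ pairwise by at least $L^{-25}T^k$. The latter condition excludes a fraction of at most $2/L$.

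Apply Lemma \ref{Lavoid} to each loop, and put $\tilde\gamma_t=\gamma_t+u_t$. The points $\tilde\gamma_t$, $0<t<2T$, are the \emph{landing points}. They lie within $L^{151}$ of $z_0$, and they have the following four properties.

\medskip\noindent
\emph{(1) Landing points lie in $D$.}
This is immediate if $|z_0|<R'/2$. Otherwise $b=-|z_0|\omega+O(L^4)$. Since $\lambda$ and $L^4T$ are $o(R')$,
\[
|\gamma_t|^2\le|b|^2-\lambda|g_t|^2\big(|z_0|-CL^4/|g_t|-\lambda\big)\le|b|^2-\tfrac12\lambda|g_t|^2|z_0| .
\]
Hence $|\gamma_t|\le|b|-cT^{k-2}\bar t^{\,2}$. Also $|u_t|\le L_0^{-1/3}\bar t$. For $k=2$ we have $|b|\le R'$, and for $k=3$ we have $|b|\le R'+2L$. The claim follows in both cases.

\medskip\noindent
\emph{(2) Landing points are clear. Their cells are not deficient, and have no level or a level greater than $j$.}
They are at distance at least $L_i^{200}$ from $F_i$ for $i<j$, and at least $3L^4$ from $B_j$. For $i>j$, the cell owning $b$ is at distance at least $2L_i^4$ from $B_i$, while the loop has size $O(L^{150})$.

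\medskip\noindent
\emph{(3) Different loops of one group land in different cells.}
Their targets are within $8L^4$ of each other, and $|u_t|\le54L^{12}$. So it suffices to show that $|\lambda g_t-\lambda'g_{t'}|>L^{13}$ for $0<t,t'<2T$. Suppose that this fails, and write $|\lambda-\lambda'|=\delta T^k$, where $L^{-25}\le\delta\le L^{-14}$. The point $\lambda'g_{t'}$ lies on the circle $|z-\lambda'|=\lambda'$, and
\[
|\lambda g_t-\lambda'|^2-\lambda'^2=\lambda(\lambda-\lambda')|g_t|^2 .
\]
Thus $\lambda g_t$ is at distance at least $c\delta\bar t^{\,2}$ from that circle, and so $\delta\bar t^{\,2}\le CL^{13}$. This gives $\bar t\le T/2$ and $\delta\bar t\le CL^{-1/2}$.

Now $|\lambda g_t-\lambda'g_t|\asymp\delta\bar t\,T^{k-1}$. If $t'=t$, this is at least $cL^{25}$. If $t'\ne t$, then $|\lambda'g_t-\lambda'g_{t'}|\ge cT^{k-1}$, and hence $|\lambda g_t-\lambda'g_{t'}|\ge(c-CL^{-1/2})T^{k-1}$. Both cases give a contradiction.

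\medskip\noindent
\emph{(4) Each cell receives at most $C$ landing points, counting all groups and all levels.}
On each half of a loop, Eq.~(\ref{loop}) and the small slope of $u$ give $|\tilde\gamma_t-\tilde\gamma_{t'}|\ge c|t-t'|$. So one loop lands $O(1)$ times in a cell. By (3), the same holds for one group. At most $\nu$ groups of a given level can reach the cell. Finally, loops of level $i$ stay within $L_i^{151}$ of $F_i$, whereas loops of higher level land at distance at least $L_i^{200}$ from $F_i$. So only one level contributes.

\paragraph{Assembly.}
First choose one eigenvalue inside the cell at each visit of the tour. Then go through the targets in order of increasing level, skipping those already used. For each of the others, form a cyclic sequence consisting of the target and one unused eigenvalue from the cell of each landing point.

Such eigenvalues are available. By (2), the cell is not deficient, and none of its eigenvalues has yet been processed as a target. By (4), the tour and the loops take at most $C<S^2/20$ eigenvalues from it, once $S$ is large.

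Cut each cyclic sequence between the times $T$ and $T+1$. Insert it into the tour at a visit to the cell of the clear point $\tilde\gamma_T$. The remaining points of $Y$ are owned by cells with no level. Insert each of them at a visit to its cell, which is within distance $L_0$. We obtain a cyclic labelling of $Y$.

Inside a loop, $\Delta^kZ_i=O(1)$ by Eq.~(\ref{loop}), the bound on $\Delta u_t$, and the bounded rounding to cells. The first $k$ and last $k$ steps of each inserted loop are $O(1)$, and all steps outside the loops are $O(L_0)$. So any $k+1$ consecutive terms not contained in one inserted loop have steps $O(L_0)$. In the original units, $M_k^\circ(Y)\le CS^4$. Since $S$ is an absolute constant, Theorem \ref{T2} follows. \qed

\subsection{Comparison with the Gaussian and Poisson ensembles}

For GOE, GUE and GSE, both neighbours of the highest level in a cyclic labelling lie below it. The second difference there is therefore at least twice the top spacing. In the plane, the highest eigenvalue can instead be placed between two distant eigenvalues near its tangent line, at about half its height. This is the origin of the value $2(\frac12-\frac14)\sqrt{\log N}$ in Theorem \ref{T1}.

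For the planar Poisson ensemble of $N$ independent uniform points in the disc of radius $\sqrt N$, Theorem \ref{T2} holds for every $k\ge2$. Indeed, (D1) remains true, there are no points outside the disc, and multinomial counts are negatively associated \cite{JP}. A cell is deficient with probability at most $e^{-cS^2}$, which suffices in Lemma \ref{Lhier}. The rest of the proof is unchanged. Bounded discrete Hessians thus do not require level repulsion.

The best constants in Theorem \ref{T2} are not determined here, and the real and quaternion Ginibre ensembles are not treated.

\end{document}
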